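# The sharp regularity threshold for deforming large pseudoholomorphic discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov proved that the centre and direction of a large $J$-holomorphic disc can be perturbed with arbitrarily small loss of radius. Consequently the Kobayashi–Royden pseudonorm is upper semicontinuous. Both statements are known for $J\in C^{1,\alpha}$, and both can fail for $J\in C^\alpha$, $\alpha<1$. We find the exact threshold. In real dimension at least six, they hold for all structures with modulus of continuity $\omega$ if and only if $\liminf_{t\to0}\omega(t)/(t\sqrt{\log(1/t)})=0$. In dimension four, under a doubling assumption on $\omega$, the criterion is Osgood's condition. In particular they hold for all Lipschitz structures. For log-Lipschitz structures they hold in dimension four and can fail in dimension six.

## 1. Introduction

Write $D_r=\{z=x+iy:|z|<r\}$ and $D=D_1$. Let $M$ be a smooth manifold of real dimension $2n$ with an almost complex structure $J\in C^\alpha$, $0<\alpha<1$. A $C^1$ map $f:D_R\to M$ is *$J$-holomorphic* if $f_y=J(f)f_x$. Such maps are locally $C^{1,\alpha}$, and every tangent vector equals $f_x(0)$ for some small disc [NW]. The Kobayashi–Royden pseudonorm is
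$$F(V)=\inf\{1/R:\ f:D_R\to M\text{ is $J$-holomorphic},\ f_x(0)=V\}.$$
The main theorem of [K1] states that smooth structures have the following property.

> **(K)** If $f:D_R\to M$ is $J$-holomorphic, $f_x(0)\ne0$ and $r<R$, then every vector in some neighbourhood of $f_x(0)$ in $TM$ equals $\tilde f_x(0)$ for a $J$-holomorphic $\tilde f:D_r\to M$.

Property (K) makes $F$ upper semicontinuous at nonzero vectors. Then $F$ is bounded on compact sets of unit vectors, so by homogeneity it is upper semicontinuous everywhere.

### Previous results

- Ivashkovich and Rosay [IR, Theorem A1] proved (K) for $J\in C^{1,\alpha}$. This is the weakest sufficient hypothesis I know of.
- For smooth structures, Kruglikov [K2] also allowed perturbations of $J$, and Sukhov and Tumanov [ST] proved jet transversality and showed that the discs form a Banach manifold.
- Ivashkovich, Pinchuk and Rosay [IPR] found a $C^{1/2}$ structure in dimension four for which $F$ is not upper semicontinuous. Coffman and Pan [CP] did the same in $C^\alpha$ for every $\alpha<1$.

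These results leave a gap that includes Lipschitz and $C^1$ structures.

### New results

A *modulus* is a continuous increasing concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(t)=O(t^\alpha)$ as $t\to0$, for some $\alpha\in(0,1)$. We write $J\in C^\omega$ if $|J(p)-J(q)|\le C\omega(|p-q|)$ locally in charts. Only the behaviour of $\omega$ near $0$ matters.

**Theorem 1.** *Let $\omega$ be a modulus.*

*(a) For each $n\ge3$ the following are equivalent:*

- *every $C^\omega$ almost complex $2n$-manifold has property (K);*
- *$F$ is upper semicontinuous on every such manifold;*
- *the modulus satisfies*
$$\liminf_{t\to0}\frac{\omega(t)}{t\sqrt{\log(1/t)}}=0.\tag{1}$$

*(b) Let $n=2$ and assume $\omega(t^2)=O(t\,\omega(t))$ as $t\to0$. Then the same equivalence holds with (1) replaced by*
$$\int_0^1\frac{dt}{\omega(t)}=\infty.\tag{2}$$

For $\omega(t)=t\log^a(1/t)$, the exact range is thus $a\le1$ in dimension four and $a<1/2$ in higher dimensions. The extra assumption in (b) is used only to prove that (2) is sufficient.

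Part (a) follows from two stronger statements.

**Theorem 2.** *Let $n\ge1$ and $J\in C^\omega$, where $\omega$ satisfies (1). Let $f:D_R\to M$ be $J$-holomorphic, let $r<R$, and let $z_1,\dots,z_m\in D_r$ be distinct. Suppose that almost complex structures $J_k$ converge to $J$ in $C^\alpha_{\rm loc}$ for some $\alpha>0$, and that $V_{jk}\to f_x(z_j)$ in $TM$. Then for large $k$ there are $J_k$-holomorphic maps $f_k:D_r\to M$ with $(f_k)_x(z_j)=V_{jk}$ for all $j$, and $f_k\to f$ in $C^1(\overline D_r)$.*

**Theorem 3.** *There are $R,\varepsilon>0$ and an almost complex structure $J$ on $X=D_{2R}\times\{u\in\mathbb C^2:|u|<\varepsilon\}$, with modulus $t\sqrt{\log(1/t)}$ and smooth off $\{u=0\}$, such that $z\mapsto(z,0)$ is the only $J$-holomorphic map $\overline D_R\to X$ of the form $(z,u(z))$. The pseudonorm $F$ is not upper semicontinuous on $X\times\mathbb C^k$ for any $k\ge0$.*

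Indeed, if (1) fails, then the structure in Theorem 3 belongs to $C^\omega$.

Part (b) needs the following description of critical points. Rosay [R] proved that for $J\in C^{1/2}$ a disc which is constant on an open set is constant. He asked whether this extends to all Hölder exponents, and to zeros that are non-isolated or of infinite order. Theorem 4 answers these questions affirmatively.

**Theorem 4.** *Let $J\in C^\alpha$ for some $\alpha>0$, and let $f$ be a nonconstant $J$-holomorphic disc. At any point $z_0$, choose coordinates with $f(z_0)=0$ and $J(0)=i$. Then for some integer $k\ge1$ and some $c\in\mathbb C^n\setminus\{0\}$,*
$$f(z_0+z)=cz^k+o(|z|^k),\qquad f_x(z_0+z)=kcz^{k-1}+o(|z|^{k-1}).$$

### Tools and credits

We write $\|\cdot\|_\beta$, $[\cdot]_\beta$ and $\|\cdot\|_{1,\beta}$ for Hölder norms and seminorms. The Cauchy transform $Th=h*\frac1{\pi z}$ satisfies $\bar\partial Th=h$. If $h$ is supported in a disc of radius $\rho$, then $|Th|\le2\rho\|h\|_\infty$. We use interior $L^p$ and Schauder estimates for first-order elliptic systems, Schauder's fixed point theorem, and the following facts.

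- *Hörmander's estimate* [H, Lemma 4.4.1]. On a disc $\Omega$, the operator $\bar\partial$ has a linear right inverse on $L^2(\Omega,e^{-\tau|z|^2})$ of norm at most $(2/\tau)^{1/2}$.
- *Schaefer's theorem* [GT, Theorem 11.3]. A continuous compact self-map $\mathcal T$ of a Banach space has a fixed point if the solutions of $x=\theta\mathcal Tx$, $0\le\theta\le1$, form a bounded set.
- *Interpolation.* For $\beta<\alpha$, $[\phi]_\beta\le(2\|\phi\|_\infty)^{1-\beta/\alpha}[\phi]_\alpha^{\beta/\alpha}$.

The use of Schauder's theorem for rough $J$ goes back to [NW]. Charts along the graph of a disc come from [IR, ST], and polynomial multipliers for prescribing jets appear in [ST]. Rewriting a $\bar\partial$-inequality as a linear equation is the classical device behind the similarity principle. A bound related to Lemma 5(a) appears in [DKW]. The alternating monomials in §4 follow constructions of Meshkov [M] and Rosay [R]. The level-set estimate in §6 is the De Giorgi–Stampacchia method.

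## 2. Linear estimates

**Lemma 5.** *Fix $\rho>0$. Let $\Lambda\ge1$, and let $B$ be a measurable complex $n\times n$ matrix function, vanishing outside $D_\rho$, with operator norm $|B|\le\Lambda$.*

*(a) For each $z_0\in D_\rho$ there is a matrix function $Y\in W^{1,4}(D_\rho)$ with*
$$\bar\partial Y=BY,\qquad Y(z_0)=I,\qquad |Y|\le e^{C\Lambda^2},$$
*where $C=C(\rho,n)$.*

*(b) Fix $\beta\in(0,1)$ and distinct $z_1,\dots,z_m\in D_\rho$. Suppose that $B$ and $h$ are $C^\beta$ with compact support in $D_\rho$. For $c=(p_j,q_j)_j\in\mathbb C^{2nm}$ there is a solution $v=S(B,h,c)$ on $\overline D_\rho$ of*
$$\bar\partial v=Bv+h,\qquad v(z_j)=p_j,\qquad v_x(z_j)=q_j,$$
*such that, with $C$ independent of $\Lambda,B,h,c$,*
$$\|v\|_{1,\beta}\le e^{C\Lambda^2}(1+\|B\|_\beta)^3(\|h\|_\beta+|c|).$$
*For fixed $\Lambda$ and $c$, uniform convergence of $(B,h)$ with bounded $C^\beta$ norms implies $C^1$ convergence of $S(B,h,c)$.*

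*Proof.* Let $K$ be Hörmander's right inverse on $D_{2\rho}$ with $\tau=8\Lambda^2$. Then $\|BK\|\le\frac12$, so $K_B=K(I-BK)^{-1}$ is a right inverse of $\bar\partial-B$. Its norm on unweighted $L^2(D_{2\rho})$ is at most $e^{C\Lambda^2}$.

Let $v\in L^2(D_{2\rho})$ solve $\bar\partial v=Bv+h$. The interior $L^2$ estimate, the Sobolev embedding and the interior $L^p$ estimate give
$$\|v\|_{W^{1,p}(D_{3\rho/2})}\le C_p\Lambda^2(\|v\|_{L^2}+\|h\|_\infty),\qquad 2\le p<\infty.\tag{3}$$
If $B,h\in C^\beta$, the Schauder estimate then gives
$$\|v\|_{C^{1,\beta}(\overline D_\rho)}\le C\Lambda^2(1+\|B\|_\beta)(\|v\|_{L^2}+\|h\|_\beta).\tag{4}$$

(a) Let $\Delta$ be the disc of radius $1/(8\Lambda)$ about $z_0$. The equation
$$Y_0=I+T(1_\Delta BY_0)-T(1_\Delta BY_0)(z_0)$$
has a continuous solution with $|Y_0|\le2$, because its linear part has norm at most $\frac12$ in the sup norm. Set
$$Y=Y_0+(z-z_0)\,K_B\!\left(\frac{(1-1_\Delta)BY_0}{z-z_0}\right).$$
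Then $\bar\partial Y=BY$ on $D_{2\rho}$. The argument of $K_B$ is bounded by $16\Lambda^2$. By (3), its image is continuous and bounded by $e^{C\Lambda^2}$ on $D_\rho$. This proves (a).

(b) Let $v_0=K_Bh$, and let $Y_j$ be the solution from (a) with $z_0=z_j$. Choose polynomials $P_j,Q_j$ whose value and derivative at $z_j$ are $(1,0)$ and $(0,1)$ respectively, and which vanish to second order at the other points. Put
$$v=v_0+\sum_jY_j(P_ja_j+Q_jb_j),$$
where
$$a_j=p_j-v_0(z_j),\qquad b_j=q_j-(v_0)_x(z_j)-(Y_j)_x(z_j)a_j.$$
This solves the problem, and (4) gives the bound. Finally, $v_0$ and $Y_j$ depend continuously in $L^2$ on $(B,h)\in L^\infty$. Boundedness in $C^{1,\beta}$ upgrades their convergence to $C^1$. ∎

If vectors $G,v\in\mathbb C^n$ satisfy $|G|\le\Lambda(|v|+t)$ with $t>0$, then
$$G=Bv+h,\qquad B=\frac{Gv^*}{|v|^2+t^2},\qquad h=\frac{t^2G}{|v|^2+t^2},\tag{5}$$
and $|B|\le2\Lambda$, $|h|\le2\Lambda t$.

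**Lemma 6.** *If $u\in C^1(\overline D_\rho,\mathbb C^n)$ and $|\bar\partial u|\le\Lambda(|u|+t)$ with $\Lambda\ge1$ and $t>0$, then*
$$\max_{\overline D_\rho}|u|\le e^{C\Lambda^2}\Big(\max_{\partial D_\rho}|u|+t\Big),\qquad C=C(\rho,n).$$

*Proof.* Write $\bar\partial u=Bu+h$ using (5). Given $z_0\in D_\rho$, apply Lemma 5(a) to $-B^{\top}$. Then $\bar\partial(Y^\top u)=Y^\top h$. Apply the maximum principle to the holomorphic function $Y^\top u-T(1_{D_\rho}Y^\top h)$ and evaluate at $z_0$. ∎

## 3. Proof of Theorem 2

Rescale so that $r<1<R$, and fix $R'\in(1,R)$. Decrease $\alpha$ so that $\alpha<1$ and $\omega(t)=O(t^\alpha)$.

**Step 1: a chart along the disc.** Approximate $f$ uniformly on $\overline D_{R'}$ by a smooth map $f^\sharp$, and trivialize $(f^\sharp)^*TM$ smoothly. Using a smooth Riemannian metric, write $f(z)=\exp_{f^\sharp(z)}w_0(z)$ with $w_0\in C^{1,\alpha}$ uniformly small. For small $u\in\mathbb R^{2n}$ put
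$$\Psi(z,u)=\exp_{f^\sharp(z)}(w_0(z)+u).$$
Identify $T_{\Psi(z,u)}M$ with $\mathbb R^{2n}$ by $D_u\Psi$. Then $J$ becomes a matrix $A(z,u)$ of class $C^\omega$. The vectors $\Psi_x,\Psi_y$ become functions $b_1(z,u),b_2(z,u)$ which are $C^\alpha$, and Lipschitz in $u$. The map $\Psi(z,u(z))$ is $J$-holomorphic exactly when
$$u_x+A(z,u)u_y=a(z,u),\qquad a=-(b_1+Ab_2).$$
Since $a(z,0)=0$, we have $|a(z,u)|\le C\omega(|u|)$. The structure $J_k$ gives the same equation with coefficients $A_k\to A$ and $a_k\to a$ in $C^\alpha$.

Choose smooth fields $\mathbf e_1(z),\dots,\mathbf e_n(z)$ forming a complex basis for $A(z,0)$, by approximating a continuous frame. Let $E(z):\mathbb C^n\to\mathbb R^{2n}$ be the real-linear isomorphism that sends the standard basis to these fields and satisfies $A(z,0)E=Ei$. Then $E\in C^\omega$. Its mollification $E_t$ at a small scale $t$ satisfies, on $\overline D$,
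$$|E_t-E|\le C\omega(t),\qquad|\nabla_{z,t}^jE_t|\le C\omega(t)t^{-j}\quad(j=1,2).\tag{6}$$

**Step 2: choice of scale.** Put $L=1+\omega(t)/t$. Concavity gives $\omega(s)\le L(s+t)$ for all $s\ge0$. By (1), we may let $t\to0$ along a sequence on which
$$L^2=o(\log(1/t)).\tag{7}$$
Fix a small $t$ in this sequence. Constants below are independent of $t$ and $k$.

The substitution $u=E_tv$ turns the $J_k$-equation into
$$\bar\partial v=Q(z,v)v_y+G(z,v),\tag{8}$$
where, with $A_k,a_k$ evaluated at $(z,E_tv)$,
$$2Q=i-E_t^{-1}A_kE_t,\qquad 2G=E_t^{-1}\big(a_k-(E_t)_xv-A_k(E_t)_yv\big).$$
The interpolation conditions prescribe $(v(z_j),v_x(z_j))_j=c_k$, where $c_k\to0$. For $k\ge k(t)$, the quantities $|c_k|$, $\|A_k-A\|_\infty$ and $\|a_k-a\|_\infty$ are at most $t$. On $\overline D\times\{|v|\le t^{1/2}\}$, (6) then gives
$$|Q|+|G|\le CL(|v|+t),\qquad\|Q\|_\alpha+\|G\|_\alpha\le Ct^{-2}.$$

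**Step 3: a fixed point.** Let $\beta=\alpha/100$ and
$$\mathcal K=\{v\in C^{1,\beta}(\overline D,\mathbb C^n):\|v\|_{1,\beta}\le t^{1/2}\}.$$
This set is convex and compact in $C^1(\overline D)$. Fix $\chi\in C_c^\infty(D)$ equal to $1$ on $D_r$. For $v\in\mathcal K$, split $G(z,v(z))=B_vv+h_v$ by (5).

The functions $B_v$, $h_v$ and $Q(z,v(z))$ have sup norms at most $CL$, $CLt$ and $CLt^{1/2}$ respectively. Each has $C^\alpha$ norm at most $Ct^{-4}$, since the multipliers of $G$ in (5) have Lipschitz norm at most $Ct^{-2}$. Interpolation yields
$$\|B_v\|_\beta\le CLt^{-1/20},\qquad\|h_v+Q(\cdot,v)v_y\|_\beta\le CLt^{19/20}.$$
Define
$$\mathcal Tv=S\big(\chi B_v,\ \chi(h_v+Q(\cdot,v)v_y),\ c_k\big),$$
using Lemma 5(b) with $\Lambda=CL$. This map is continuous on $\mathcal K$ in the $C^1$ topology. By (7), for small $t$,
$$\|\mathcal Tv\|_{1,\beta}\le e^{CL^2}t^{-3/20}t^{19/20}\le t^{1/2}.$$
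Schauder's theorem gives a fixed point. It solves (8) on $D_r$ and has the prescribed jets. Moreover $\|E_tv\|_{C^1}\le CLt^{1/2}$, which tends to $0$ along our sequence. Letting $t\to0$ sufficiently slowly as $k\to\infty$ proves the theorem. ∎

## 4. Counterexamples

Let $X=D_{2R}\times\{u\in\mathbb C^\ell:|u|<\varepsilon\}$, and let $g:X\to\mathbb C^\ell$ be Hölder continuous with $g(z,0)=0$. Define
$$J_g(\dot z,\dot u)=\big(i\dot z,\ i\dot u-2i\,g(z,u)\overline{\dot z}\big).$$
This is an almost complex structure with the regularity of $g$. The projection to $z$ is holomorphic, and $(z,u(z))$ is $J_g$-holomorphic exactly when
$$\bar\partial u=g(z,u).\tag{9}$$
The next argument is from [IPR].

**Lemma 7.** *Suppose every $C^1$ solution of (9) on $\overline D_R$ with $|u|<\varepsilon$ has $u(0)=0$. Then $F$ is not upper semicontinuous on $X\times\mathbb C^k$ for any $k\ge0$.*

*Proof.* At the origin, $F(\partial_x)\le1/(2R)$. Upper semicontinuity would give, after projection to $X$, discs $(\phi_j,u_j):D_{R_j}\to X$ with $R_j\to2R$, $\phi_j(0)=0$, $\phi_j'(0)=1$ and $u_j(0)\ne0$. By Montel's theorem and the Schwarz lemma, $\phi_j$ converges locally uniformly to the identity. For large $j$, the function $u_j\circ\phi_j^{-1}$ solves (9) on $\overline D_R$ and is nonzero at $0$, a contradiction. ∎

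### 4.1. Necessity of Osgood's condition

Suppose $\Theta(t)=\int_0^td\tau/\omega(\tau)$ is finite. Take $\ell=1$, $R=1$, $\Theta(\varepsilon)<1$, and
$$g(z,u)=z\,\omega(|u|)\,u/|u|.$$
By concavity, $g\in C^\omega$. Let $u$ solve (9). On $\{u\ne0\}$ put $L=\omega(|u|)/|u|$. Locally $\bar\partial\log u=zL$, so
$$\Delta\log|u|=\operatorname{div}(L\nabla|z|^2).$$
Also $\nabla\log|u|=L\nabla\Theta(|u|)$. Hence $V=\Theta(|u|)-|z|^2$ satisfies $\operatorname{div}(L\nabla V)=0$ weakly on $\{u\ne0\}$.

For $\eta>0$, the function $(V-\eta)^+$ has compact support in $D\cap\{u\ne0\}$. Using it as a test function shows that it vanishes. Thus $V\le0$ and $u(0)=0$. By Lemma 7, condition (2) is necessary in Theorem 1(b).

### 4.2. A term that forces rapid growth

We construct a forcing term of size $\nu|u|$ that makes every $\mathbb C^2$-valued solution grow by a factor of order $e^{\nu^2/2}$. Constants in this subsection are absolute.

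Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. Let $\mathbf b_j=(1,0)$ for even $j$ and $\mathbf b_j=(0,1)$ for odd $j$. For an integer $\nu\ge1$ put
$$N=\nu^2,\qquad\tau=\nu\log|z|,\qquad m_j(z)=e^{j^2/2}z^{-j\nu}.$$
Define a smooth map $\xi:\mathbb C\to\mathbb C^2\setminus\{0\}$ by $\xi=\mathbf b_0$ for $|z|\le1$, by $\xi=m_\nu\mathbf b_\nu$ for $|z|\ge e$, and by
$$\xi=(1-\theta(\tau-j))\,m_j\mathbf b_j+\theta(\tau-j)\,m_{j+1}\mathbf b_{j+1}\qquad(j\le\tau\le j+1,\ \ 0\le j<\nu).$$
We have $|m_j|=e^{((j-\tau)^2-\tau^2)/2}$. So on the $j$-th annulus, $|m_j|$, $|m_{j+1}|$ and $|\xi|$ are all comparable to $e^{-\tau^2/2}$. For $|z|\ge e$ we have $|\xi|=e^{N/2}|z|^{-N}$. It follows that
$$|\bar\partial\xi|\le C_0\nu|\xi|1_{D_3},\qquad|\nabla\xi|\le CN|\xi|,\qquad|\xi|\le C,$$
and that
$$|\xi|\ge C^{-1}e^{-N}\ \text{ on }D_4,\qquad|\xi|\le e^{-2N}\ \text{ on }\partial D_{25}.$$
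Fix $\chi\in C_c^\infty(D_4)$ with $0\le\chi\le1$ and $\chi=1$ on $D_3$. Set
$$\gamma_\nu=2C_0\nu\chi\,\bar\xi/|\xi|.$$
Then $|\gamma_\nu|\le C\nu$ and $|\nabla\gamma_\nu|\le C\nu^3$.

**Lemma 8.** *If $u\in C^1(\overline D_{25},\mathbb C^2)$ satisfies $\bar\partial u=|u|\gamma_\nu+h$ with $|h|\le\eta1_{D_4}$, then*
$$\max_{|z|=5}|u|\le Ce^{-N/2}Z,\qquad\text{where }Z=\max_{|z|=25}|u|+e^{2N}\eta.$$

*Proof.* With the bilinear product $\xi\cdot u=\xi_1u_1+\xi_2u_2$, we have
$$\operatorname{Re}\bar\partial(\xi\cdot u)\ge C_0\nu\chi|\xi||u|-C\eta.$$
Stokes' theorem on $D_{25}$ gives $\nu\int\chi|\xi||u|\le Ce^{-2N}Z$. The lower bound for $|\xi|$ then gives
$$\|u\|_{L^1(D_3)}+\|\bar\partial u\|_{L^1}\le Ce^{-N}Z.$$
Since $\bar\partial u$ vanishes outside $D_4$, its Cauchy transform is $O(e^{-N}Z)$ both in $L^1(D_3)$ and uniformly on $|z|\ge5$. The holomorphic function $u-T\bar\partial u$ is therefore $O(e^{-N}Z)$ on $|z|=1$ and $O(Z)$ on $|z|=25$. The three circles theorem completes the proof. ∎

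### 4.3. Proof of Theorem 3

We want $\nu^2$ comparable to $\log(1/|u|)$, so $\nu$ must change with $|u|$. Lemma 8 is unavailable where it changes. We therefore use many sites and change $\nu$ at only one site at a time.

We choose an integer $m\ge2$ and numbers $d>50$, $\kappa\ge1$, $R\ge2md$, $\varepsilon<1/e$, in this order. For $k\ge0$ put
$$z_k=d\cdot(k\bmod m),\qquad s_k=\kappa4^{k/m},\qquad\nu_k=2^{\lfloor k/m\rfloor}.$$
Writing $s=\log(1/|u|)$, define $g(z,0)=0$ and
$$g(z,u)=|u|\sum_{k\ge0}\theta(s-s_k)\,\theta(s_{k+m}-s)\,\gamma_{\nu_k}(z-z_k).$$

**Regularity.** At each point at most one term is nonzero, and $g$ is smooth for $u\ne0$. For $s_k\le s\le s_{k+m}$ we have
$$s/(16\kappa)\le\nu_k^2\le s/\kappa.\tag{10}$$
Hence, with absolute constants,
$$|g|\le C|u|\sqrt{s/\kappa},\qquad|D_ug|\le C\sqrt s,\qquad|D_zg|\le C|u|s^{3/2}\le C.\tag{11}$$
On a segment in the $u$-ball, $|u|$ is at least the distance to the point of the segment nearest to $0$. So on a short segment of length $t$, the oscillation of $g$ is at most
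$$C\int_0^t\sqrt{\log(1/\sigma)}\,d\sigma\le Ct\sqrt{\log(1/t)}.$$
This is the required modulus.

**Estimates at the sites.** Let $u$ solve (9) on $\overline D_R$ with $|u|<\varepsilon$. Let $S$ be the maximum of $|u|$ on the $m$ discs $|z-z_j|\le5$, $0\le j<m$. Outside these discs $g=0$. If $S=0$, then $u$ is holomorphic and vanishes on an open set, so $u\equiv0$.

Suppose $S>0$, and write $S=e^{-\kappa\lambda}$. By choosing $\varepsilon$ last, we may assume that $\lambda$ is as large as we wish. Put
$$\delta=S^{1+1/m},\qquad\delta'=e^{3\lambda}\delta,\qquad\mu_j=\max_{|z-z_j|=25}|u|.$$
Considering $|u|\ge\delta$ and $|u|<\delta$ separately, (11) gives $|\bar\partial u|\le C\sqrt\lambda(|u|+\delta)$. By Lemma 6 there is an absolute constant $C_1>0$ such that
$$\max_{|z-z_j|\le5}|u|\le e^{C_1\lambda}\max(\mu_j,\delta')\qquad\text{for all }j.\tag{12}$$

Since $4^{1/m}>1+1/m$, for large $\lambda$ the interval
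$$I=[\kappa\lambda-1,\ (1+1/m)\kappa\lambda+1]$$
contains at most one $s_k$. So there is an index $j_*$ such that each $j\ne j_*$ admits $k\equiv j\pmod m$ with $I\subset[s_k,s_{k+m}]$. On $|z-z_j|\le25$ we then have $g=|u|\gamma_{\nu_k}(z-z_j)$ whenever $\delta\le|u|\le S$. Thus Lemma 8 applies at this site with $\eta=C\sqrt\lambda\,\delta$. By (10), $\lambda/16\le\nu_k^2\le\lambda$. For large $\lambda$ we obtain
$$\max_{|z-z_j|=5}|u|\le e^{-\lambda/50}\max(\mu_j,\delta')\qquad(j\ne j_*).\tag{13}$$

**A barrier.** Put $c_j=1/100$ for $j\ne j_*$ and $c_{j_*}=-C_1-1$. Choose $m$ so that $\sum c_j\ge1$, and let
$$\Phi(z)=\sum_{j=0}^{m-1}c_j\log_5|z-z_j|.$$
Choose $d$ so large that, for every $j$ and every possible $j_*$, the sum of the terms other than the $j$-th oscillates by less than $1/100$ on $|z-z_j|\le25$. Then
$$\Phi(z')-\Phi(z)<c_j+\tfrac1{100}\qquad\text{if }|z-z_j|=5,\ |z'-z_j|=25.\tag{14}$$
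By (12) and (13), for every $j$,
$$\max_{|z-z_j|=5}|u|\le e^{-(c_j+1/100)\lambda}\max(\mu_j,\delta').\tag{15}$$

Consider $U=|u|e^{-\lambda\Phi}$ on $\overline D_R\setminus\bigcup_j\{|z-z_j|<5\}$. In the interior, $u$ is holomorphic and $\Phi$ is harmonic. Hence $U$ attains its maximum $U_*$ on the boundary. Below, $C_2$ and $C_3$ depend only on $m$ and $d$.

- Suppose the maximum is attained on $|z-z_j|=5$. Then $\mu_j<\delta'$, since otherwise (14) and (15) would give a larger value of $U$ on $|z-z_j|=25$. So $U_*\le e^{C_2\lambda}\delta$ by (15).
- Suppose it is attained on $|z|=R$. There $|u|\le1$ and $\Phi\ge\log_5R-C_2$. So $U_*\le e^{(C_2-\log_5R)\lambda}$.

In both cases $\mu_j\le e^{C_2\lambda}U_*$ for all $j$. Now (12) gives
$$e^{-\kappa\lambda}=S\le e^{C_3\lambda}\max\big(e^{-(1+1/m)\kappa\lambda},\ e^{-\lambda\log_5R}\big).$$
This is false once $\kappa>mC_3$ and $\log_5R>\kappa+C_3$. Hence $u\equiv0$, and Lemma 7 completes the proof of Theorem 3. ∎

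Theorem 1(a) is now proved.

## 5. Proof of Theorem 4

Take $z_0=0$, and first assume that $f$ does not vanish identically near $0$. Then $m(r)=\max_{|z|\le r}|f|$ is positive for $r>0$.

The map $f$ solves the linear elliptic system $f_x+J(f(z))f_y=0$, whose coefficients are $C^\alpha$. For small $r<r'$, the rescaled interior Schauder estimate and the equation give
$$\max_{|z|\le r}|\nabla f|\le\frac{Cm(r')}{r'-r},\qquad|\bar\partial f|\le C|f|^\alpha|\nabla f|.\tag{16}$$

**Finite order of vanishing.** For large $j$ choose $r_j$ with $m(r_j)=2^{-j}$, and put $h_j=\log(r_j/r_{j+1})>0$. Since $r_j\to0$, we have $\sum h_j=\infty$.

Let $\rho=r_je^{-h_j/j^2}$, so that $\rho/(r_j-\rho)\le j^2/h_j$. The function $H=f-T(1_{D_\rho}\bar\partial f)$ is holomorphic on $D_\rho$. By (16),
$$|H-f|\le2^{-j}\epsilon_j,\qquad\epsilon_j=Cj^22^{-\alpha j}/h_j.$$
If $\epsilon_j$ is small, the three circles theorem for $H$ at the radii $r_{j+2}<r_{j+1}<\rho$ gives
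$$\frac{\log2-C\epsilon_j}{h_{j+1}}\le\frac{\log2+C\epsilon_j}{(1-j^{-2})h_j}.$$
Thus $h_{j+1}\ge(1-j^{-2}-C\epsilon_j)h_j$. After enlarging $C$, this holds trivially when $\epsilon_j$ is not small. So for all large $j$,
$$h_{j+1}\ge(1-j^{-2})h_j-Cj^22^{-\alpha j}.$$
Because $\sum h_j=\infty$, there are arbitrarily large $j_0$ with $h_{j_0}\ge j_0^{-2}$. Iterating from a sufficiently large such $j_0$ gives $h_j\ge\frac12j_0^{-2}$ for all $j\ge j_0$. Hence $r_j$ decreases at least geometrically, and
$$\kappa=\sup\{a:m(r)=O(r^a)\}$$
is finite. Also $\kappa\ge1$.

**The leading term.** This step is the classical Hartman–Wintner bootstrap. Choose a non-integer $\gamma\in(\kappa,(1+\alpha)\kappa)$, and put $N=\lfloor\gamma\rfloor$. By (16), $\bar\partial f=O(|z|^{\gamma-1})$. Let $\phi=z^{-N}\bar\partial f$ on a small disc, extended by zero. Then
$$|T\phi(z)-T\phi(0)|\le C|z|\int_{\mathbb C}\frac{|\zeta|^{\gamma-N-2}}{|\zeta-z|}\,dA(\zeta)=C'|z|^{\gamma-N}.$$
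So $f-z^N(T\phi-T\phi(0))$ is holomorphic near $0$ and differs from $f$ by $O(|z|^\gamma)$. Since $f$ is not $O(|z|^\gamma)$, we get $f=cz^k+o(|z|^k)$ with $c\ne0$.

As $\rho\to0$, the maps $\rho^{-k}f(\rho z)$ converge locally uniformly to $cz^k$. They are locally bounded in $C^{1,\alpha}$ by the Schauder estimate, so they converge in $C^1_{\rm loc}$. This gives the expansion of $f_x$.

Finally, let $O$ be the open set of points near which $f$ is constant. The expansion applies at any boundary point of $O$ in the disc, and shows that $df\ne0$ on a punctured neighbourhood of that point. This is impossible, so $O$ is closed. As $f$ is nonconstant, $O$ is empty. ∎

## 6. Sufficiency in dimension four

Assume (2) and $\omega(t^2)=O(t\omega(t))$. Fix $\alpha\in(0,1)$ with $\omega(t)=O(t^\alpha)$, and put $\beta=\alpha/2$. Let $f$ and $r$ be as in (K). After rescaling, fix radii
$$r<r_0<r_1<r_2<1<R.$$
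We deform $f$ in the normal direction, which is a scalar problem, and then reparametrize.

### 6.1. The scalar problem

**Proposition 9.** *Let $H(z,u,X)\in\mathbb C$ be defined for $z,u\in\mathbb C$ and real-linear $X:\mathbb C\to\mathbb C$. Suppose that $H=0$ for $|z|\ge r_1$, that $|H|\le C\omega(|u|)$, and that*
$$|H(z,u,X)-H(z',u',X')|\le C(|z-z'|+|u-u'|)^\alpha+C|u|^\beta|X-X'|.\tag{17}$$
*Let $P$ be a polynomial with $P(0)\ne0$. There is a constant $C_*$ with the following property. For every $\varepsilon>0$ and all $(z_1,\zeta,p,q)$ sufficiently close to $(0,1,0,0)$, some function $u$ on $\overline D_{r_2}$ satisfies*
$$\bar\partial u=H(z,u,du),\quad u(z_1)=p,\quad du_{z_1}(\zeta)=q,\quad|u|\le\varepsilon|P|,\quad\|u\|_{1,\beta}\le C_*.$$

*Proof.* We may take $\varepsilon$ small. We may also assume $p\ne0$, since the case $p=0$ then follows by compactness.

Let $L(s)=e^s\omega(e^{-s})$ for $s\ge1$, and $L(s)=L(1)$ for $s\le1$. This function is nondecreasing, and $L(2s)\le CL(s)$ for $s\ge1$. Hence for some $N$,
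$$L(s+s')\le C(1+|s'|)^NL(s)\qquad(s,s'\in\mathbb R).\tag{18}$$
By (2), $\Phi(s)=\int_0^sd\sigma/L(\sigma)$ is a homeomorphism of $\mathbb R$ onto itself.

**Step 1: a fixed point problem.** For $h\in L^4$ supported in $\overline D_{r_1}$, put
$$T_0h(z)=Th(z)-\overline{Th(1/\bar z)},\qquad T_1h=T_0h-T_0h(z_1).$$
The operator $T_1$ is bounded into $W^{1,4}(D)$. It satisfies $\bar\partial T_1h=h$, and $\operatorname{Re}T_1h$ is constant on $\partial D$.

Let $0<|p|\le\delta$, with $\delta$ to be chosen, and let $\pi_\delta$ be the radial retraction onto $\overline D_\delta$. For $(w,c)\in C(\overline D)\times\mathbb C$ set
$$u=(p+c(z-z_1))\frac{P(z)}{P(z_1)}e^{w}.\tag{19}$$
Let $X$ be the differential, on $\overline D_{r_1}$, of the mollification of $u$ at a scale $\tau<r_2-r_1$. Define
$$\mathcal T(w,c)=\left(T_1\frac{H(z,u,X)}u,\ \ \pi_\delta\Big(c+\frac{q-X_{z_1}(\zeta)}\zeta\Big)\right).$$

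If $\hat P$ ranges over a compact set of nonzero polynomials of bounded degree, then $\log|\hat P|$ is bounded in every $L^a(D)$, $a<\infty$, as one sees by factoring $\hat P$. Since $|H/u|\le CL(\log(1/|u|))$, (18) shows that $H/u$ is bounded in $L^8$ when $(w,c)$ is bounded. When $(w,c)$ converges, $H/u$ converges almost everywhere, hence in $L^4$. Thus $\mathcal T$ is continuous and compact.

**Step 2: an a priori estimate.** Suppose $(w,c)=\theta\mathcal T(w,c)$ with $0\le\theta\le1$. Put
$$\eta=|p|+|c|\le2\delta,\qquad s=\log(1/\eta)-\operatorname{Re}w.$$
Then $|u|=|\hat P|e^{-s}$, where $\hat P=(p+c(z-z_1))P/(\eta P(z_1))$. This polynomial lies in a fixed compact set of nonzero polynomials, and $|\hat P|\le C|P|$ on $D$. By (18),
$$|\bar\partial w|\le k(z)L(s),\qquad\|k\|_{L^4(D)}\le C.$$
The constants in this step are independent of $\delta,\tau,\theta$ and the data.

The function $s$ has a constant boundary value $s_b$. Viewing $\bar\partial w$ as a planar vector field, we have $\Delta s=-2\operatorname{div}(\bar\partial w)$. Let $V=|\Phi(s)-\Phi(s_b)|$. For $\lambda\ge0$, test this equation with $\psi(s)$, where
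$$\psi(s_b)=0,\qquad\psi'=L^{-2}1_{\{|\Phi-\Phi(s_b)|>\lambda\}}.$$
The result is
$$\int_{V>\lambda}|\nabla V|^2\le2\int_{V>\lambda}k|\nabla V|.$$
If $m(\lambda)$ is the area of $\{V>\lambda\}$, it follows that $\|\nabla(V-\lambda)^+\|_{L^2}\le Cm(\lambda)^{1/4}$. Hölder's inequality and the embedding $W_0^{1,1}\subset L^2$ now give
$$I(\lambda):=\int_D(V-\lambda)^+\le Cm(\lambda)^{5/4}.$$
Since $I'=-m$, we have $(I^{1/5})'\le-1/C$ while $I>0$. Also $I(0)\le C$. Hence $V\le C$. As $w(z_1)=0$, we conclude that
$$|\Phi(s)-\Phi(\log(1/\eta))|\le C\quad\text{on }\overline D.$$
This has two consequences.

1. The minimum of $s$ tends to $\infty$ as $\eta\to0$. We fix $\delta$ so small that $|u|\le\varepsilon|P|$.
2. The function $w$ is bounded in $W^{1,4}(D)$ as long as $\eta$ stays away from $0$.

Since $\eta\ge|p|>0$, Schaefer's theorem gives a fixed point of $\mathcal T$. It satisfies $\bar\partial u=H(z,u,X)$ and $u(z_1)=p$.

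**Step 3: removing the mollification.** Both $u$ and $\bar\partial u$ are uniformly bounded on $D$, so $u$ is bounded in $C^{1/2}(\overline D_{r_2})$. By (17),
$$\|\bar\partial u\|_{C^\beta(D)}\le C+C\varepsilon^\beta[X]_\beta<\infty.$$
The Schauder estimate gives $u\in C^{1,\beta}(\overline D_{r_2})$ and $\|u\|_{1,\beta}\le C+C\varepsilon^\beta\|u\|_{1,\beta}$. For small $\varepsilon$ this yields $\|u\|_{1,\beta}\le C_*$.

Let $\tau\to0$ along a subsequence on which $c$ converges, $w$ converges uniformly, and $u$ converges in $C^1(\overline D_{r_2})$. The limit retains the form (19) and all the bounds. It solves $\bar\partial u=H(z,u,du)$, with $w(z_1)=0$ and
$$c=\pi_\delta\big(c+(q-du_{z_1}(\zeta))/\zeta\big).\tag{20}$$

**Step 4: the derivative.** If $|c|<\delta$, then (20) gives $du_{z_1}(\zeta)=q$, as required. Suppose instead that $|c|=\delta$ along a sequence of data tending to $(0,1,0,0)$. Then $\eta\ge\delta$, so we can pass to a limit as in Step 3. The limit is $u=cz\,e^wP/P(0)$, with $w$ continuous and $w(0)=0$. Thus $u_x(0)=c$, and (20) becomes $c=\pi_\delta(0)=0$. This contradicts $|c|=\delta$. ∎

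### 6.2. Reduction to the scalar problem

Let $n=2$, and use $\Psi,A,b_1,b_2,E,E_t$ from §3.

**Normal coordinates.** By Theorem 4, $f$ has finitely many critical points in $\overline D_{R'}$, each of finite order, and its complex tangent line extends continuously across them. We may therefore choose the frame in §3 with $\mathbf e_2$ everywhere transverse to this line. Write $E^{-1}b_1(z,0)=(\sigma_1,\sigma_2)$. On $\overline D$ we then have
$$|\sigma_2|\le K|\sigma_1|,\qquad|\sigma_1|\ge C^{-1}|P_0|,\tag{21}$$
for a constant $K$ and a polynomial $P_0$ with $P_0(0)\ne0$ and $|P_0|\le1$.

For small $u\in\mathbb C$ put
$$N(z,u)=E_{|u|}(z)(0,u),\qquad N(z,0)=0.$$
By (6), $N$ is $C^1$, with $dN_{(z,0)}(\dot z,\dot u)=E(z)(0,\dot u)$, and for $u\ne0$,
$$|dN_{(z,u)}-dN_{(z,0)}|\le C\omega(|u|),\qquad|d^2N|\le C\omega(|u|)/|u|.$$
It follows that $dN\in C^\omega$. Indeed, for two points at distance at most $|u|/2$ use the second estimate. Otherwise use the first, together with $E\in C^\omega$.

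Let $\Gamma(z,u)=\Psi(z,N(z,u))$. Then $\Gamma(z,0)=f(z)$. Since $\sigma_1(0)\ne0$, the map $\Gamma$ is a $C^1$ diffeomorphism near $(0,0)$. So every vector near $f_x(0)$ has the form
$$V=d\Gamma_{(z_1,p)}(\zeta,q),\qquad(z_1,\zeta,p,q)\text{ near }(0,1,0,0).$$

**The equation.** For a small $C^1$ function $u(z)$, let $G(z)=\Gamma(z,u(z))$. Put $\partial_JG=\frac12(G_x-JG_y)$ and $\bar\partial_JG=\frac12(G_x+JG_y)$. Use $\mathbf e_1,\mathbf e_2$ as a complex basis for $A(z,N(z,u))$. In this basis,
$$\partial_JG=(Y_1,Y_2)=(\sigma_1+\epsilon_1,\ \sigma_2+\partial u+\epsilon_2),\qquad\bar\partial_JG=(\epsilon_3,\ \bar\partial u+\epsilon_4).$$
Each $\epsilon_j=\epsilon_j(z,u,du)$ is affine in $du$. Its coefficients are $C^\alpha$ in $(z,u)$ and $O(\omega(|u|))$, by the estimates for $dN$, $A$, $b_1$ and $b_2$.

Where $Y_1\ne0$, the vector $\bar\partial_JG$ is a complex multiple of $\partial_JG$ exactly when
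$$\bar\partial u=-\epsilon_4+\epsilon_3Y_2/Y_1.$$
To remove the singular denominator, define
$$\Xi(\epsilon,Y_1,Y_2)=\frac{\epsilon\,Y_2\overline{Y_1}}{\max\big(|Y_1|^2,\ |Y_2|^2/(2K+2)^2,\ |\epsilon|\big)},\qquad\Xi(0,0,0)=0.$$
We have $|\Xi|\le C|\epsilon|$. Differentiation shows that $\Xi$ is Lipschitz in $\epsilon$ with a uniform constant, and Lipschitz in $(Y_1,Y_2)$ with constant $C|\epsilon|^{1/2}$.

Take a smooth cutoff $\chi(z,u)$, supported where $|z|<r_1$ and $u$ is small, and equal to $1$ near $\overline D_{r_0}\times\{0\}$. With $X$ in place of $du$, set
$$H(z,u,X)=\chi\,\big(-\epsilon_4+\Xi(\epsilon_3,Y_1,Y_2)\big)\qquad(|X|\le1).$$
Extend $H$ to all $X$ by radial retraction. It satisfies the hypotheses of Proposition 9. Apply that proposition with $P=P_0^\ell$, where $\ell\ge1+1/\beta$ is an integer, and let $u$ be the solution.

**The truncations are inactive.** Let $z\in\overline D_{r_1}$ with $P_0(z)\ne0$. Taylor's formula gives, for $0<h<r_2-r_1$,
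$$|du(z)|\le C\Big(h^{-1}\sup_{|z'-z|\le h}|u(z')|+h^\beta\Big).$$
Take $h=\varepsilon^{1/2}|P_0(z)|^{1/\beta}$. On this small disc $|P_0|\le C|P_0(z)|$. Using $|u|\le\varepsilon|P_0|^\ell$, we obtain
$$|du|\le C\varepsilon^{\beta/2}|P_0|,\qquad|\epsilon_j|^{1/2}\le C\varepsilon^\beta|P_0|.$$
For small $\varepsilon$ we therefore have $|du|\le1$ and $\chi(z,u(z))=1$ on $D_{r_0}$. By (21), the maximum in the definition of $\Xi$ is $|Y_1|^2$. Hence on $D_{r_0}$,
$$\bar\partial_JG=\mu\,\partial_JG,\qquad\mu=\frac{\chi\,\epsilon_3\overline{Y_1}}{\max(|Y_1|^2,|\epsilon_3|)}.\tag{22}$$
At the zeros of $P_0$ we set $\mu=0$, and (22) holds there by continuity.

**Reparametrization.** The function $\epsilon\bar Y/\max(|Y|^2,|\epsilon|)$ is bounded by $|\epsilon|^{1/2}$. It is uniformly Lipschitz in $Y$ and uniformly $\frac12$-Hölder in $\epsilon$. So $\mu$ is supported in $\overline D_{r_1}$, bounded in $C^{\beta/2}$, and uniformly $O(\varepsilon^\beta)$. By interpolation, $\mu\to0$ in $C^{\beta/4}$ as $\varepsilon\to0$.

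For small $\varepsilon$, the Neumann series in the space of $C^{\beta/4}$ functions supported in $\overline D_{r_1}$ defines
$$\phi=z+T(I-\mu\,\partial T)^{-1}\mu.$$
This solves $\bar\partial\phi=\mu\,\partial\phi$ and is a diffeomorphism of $\mathbb C$, arbitrarily $C^1$-close to the identity. By (22), $G\circ\phi^{-1}$ is $J$-holomorphic on $\phi(D_{r_0})$.

Fix $\varepsilon$ small, and then take $V$ sufficiently close to $f_x(0)$. The map
$$\tilde f(z)=G\circ\phi^{-1}\big(\phi(z_1)+z\,d\phi_{z_1}(\zeta)\big)$$
is defined and $J$-holomorphic on $D_r$, and
$$\tilde f_x(0)=dG_{z_1}(\zeta)=d\Gamma_{(z_1,p)}(\zeta,q)=V.$$
This proves (K). Together with §4.1, it completes the proof of Theorem 1(b). ∎
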